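\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\def\RT{{\sf RT}}
\def\A{\mathcal A}
\def\uu{\mathbf{u}}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}[definition]{Example}

\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}

\title{A short proof for the repetition threshold\\ of episturmian sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The repetition threshold of a class of sequences is the infimum of the critical exponents of its members. In 2023, Dvo\v r\'akov\'a and Pelantov\'a proved that for $d$-ary episturmian sequences this threshold and its asymptotic version both equal $2+\frac{1}{t-1}$, where $t$ is the positive root of $x^d-x^{d-1}-\cdots-x-1$, and that the $d$-bonacci sequence attains them. We give a short proof of their theorem. It starts from the construction of episturmian sequences by palindromic closure and rests on two elementary inductions on the lengths of palindromic prefixes. It needs no matrices, return words, letter frequencies or Pisot numbers, and it treats all episturmian sequences at once.
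\end{abstract}

\section{Introduction}

How repetitive must a sequence from a given class be? The question is usually phrased in terms of fractional powers. If $u$ is a non-empty word and $v$ is a prefix of $u^\omega=uuu\cdots$, then $v$ is a {\em power} of $u$ with {\em exponent} $e=|v|/|u|$, written $v=u^e$. For example, ${\tt 01001}=({\tt 010})^{5/3}$. The {\em critical exponent} of a sequence $\uu$ is
$$E(\uu)=\sup\{e:\ u^e \text{ occurs in } \uu \text{ for some } u \text{ with } |u|\geq 1\}\,.$$
The {\em asymptotic critical exponent} \cite{Ca2008} ignores powers of short words:
$$E^*(\uu)=\lim_{n\to\infty}\sup\{e:\ u^e \text{ occurs in } \uu \text{ for some } u \text{ with } |u|\geq n\}\,,$$
with the convention that $E^*(\uu)=\infty$ whenever $E(\uu)=\infty$. Thus $E^*(\uu)\leq E(\uu)$. The {\em repetition threshold} and the {\em asymptotic repetition threshold} of a class $C$ are
$$\RT(C)=\inf_{\uu\in C}E(\uu)\qquad\text{and}\qquad \RT^*(C)=\inf_{\uu\in C}E^*(\uu)\,.$$

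The study of such thresholds goes back to Dejean \cite{Dej72}, who considered all sequences over a given alphabet. We are concerned with the class $C_d$ of episturmian sequences over $d\geq 2$ letters, a generalization of Sturmian sequences due to Droubay, Justin and Pirillo \cite{DJP}. Its best known member is the $d$-bonacci sequence $\uu_d$. Throughout, $t$ is the positive root of $x^d-x^{d-1}-\cdots-x-1$. The thresholds of $C_d$ were found in several steps.
\begin{itemize}
\item The value $E(\uu_d)=2+\frac{1}{t-1}$ was obtained for $d=2$ by Mignosi and Pirillo \cite{MP} and for $d=3$ by Tan and Wen \cite{TW}.
\item Among Sturmian sequences, $\uu_2$ minimizes both $E$ \cite{CdL} and $E^*$ \cite{Van}.
\item The value $E^*(\uu_d)=2+\frac1{t-1}$ for all $d$ comes from a formula of Justin and Pirillo \cite{JP}, see \cite{GJ}.
\item Dvo\v r\'akov\'a and Lep\v sov\'a \cite{DL} showed that $\uu_d$ is optimal among regular Arnoux-Rauzy sequences.
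\item Dvo\v r\'akov\'a and Pelantov\'a \cite{DP} settled the general case:
$$\RT(C_d)=\RT^*(C_d)=E(\uu_d)=E^*(\uu_d)=2+\frac{1}{t-1}\,.$$
\end{itemize}
Recently, Dvo\v r\'akov\'a and Moravcov\'a \cite{DM} used generating functions to extend the equality $E=E^*$ from $\uu_d$ to all confluent simple Parry sequences.

The proof in \cite{DP} turns a formula from \cite{DDP}, involving bispecial factors and their return words, into a formula involving products of incidence matrices. For the upper bound, it solves the $d$-bonacci recurrence explicitly and estimates the contribution of the conjugates of the Pisot number $t$. For the lower bound, it maximizes the matrix products by an exchange argument. Aperiodic sequences that are not Arnoux-Rauzy need a further argument with morphic images and letter frequencies.

We reprove the full theorem using only the lengths $\ell_0<\ell_1<\cdots$ of the palindromic prefixes of a standard episturmian sequence. Two observations replace the computations just described.
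\begin{itemize}
\item For $\uu_d$, the inequality $\ell_{n+1}\geq t\ell_n$ propagates by induction, because $\ell_{n+1}=2\ell_n-\ell_{n-d}$ and $t=2-t^{-d}$.
\item For every standard sequence in $C_d$, the length $\ell_n$ is a sum of at most $d$ terms $\ell_m+1$ with distinct indices $m<n$. Hence the lengths cannot grow at a rate exceeding $t$.
\end{itemize}

Several ingredients are not new. The plan of bounding the growth rate of these lengths by $t$ is that of \cite{DP}, where they appear as lengths of bispecial factors. The recursion for palindromic prefixes is due to Justin and Pirillo \cite{JP}, and Fischler \cite{Fis} used it to study $\limsup \ell_{n+1}/\ell_n$. Passing from a maximal repetition to a bispecial factor is a standard device, which also underlies the formula of \cite{DDP}. The sum in the second observation is familiar from the counting of scattered subwords, see Section~\ref{sec:comments}. The only result used without proof is the basic description of episturmian sequences recalled in Theorem~\ref{thm:DJP}.

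Section~\ref{sec:prelim} fixes the notation and derives the recursion. Section~\ref{sec:bonacci} bounds $E(\uu_d)$ from above. Section~\ref{sec:growth} bounds the growth of palindromic prefixes in general, and Section~\ref{sec:main} deduces the lower bound and the theorem.

\section{Preliminaries}\label{sec:prelim}

\subsection{Basic notions}

Words and (right infinite) sequences are taken over $\A=\{{\tt 0},{\tt 1},\dots,{\tt d-1}\}$. We write $\varepsilon$ for the empty word, $|w|$ for the length of $w$ and $\widetilde w$ for its mirror image. A {\em palindrome} is a word with $w=\widetilde w$. The {\em language} of a sequence is the set of its factors. A factor $w$ is {\em left special} if $aw$ is a factor for at least two letters $a$, and {\em right special} if $wa$ is a factor for at least two letters $a$.

A word $w_0w_1\cdots w_{k-1}$ has {\em period} $p\geq1$ if $w_i=w_{i+p}$ whenever $0\leq i<k-p$. Its factors then have period $p$ too. For $p\leq k$, having period $p$ means that the prefix and the suffix of length $k-p$ coincide, or equivalently that the word is a power of its prefix of length $p$.

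The {\em palindromic closure} $w^{(+)}$ is the shortest palindrome that begins with $w$. Explicitly, if $w=zv$ and $v$ is the longest palindromic suffix of $w$, then $w^{(+)}=zv\widetilde z$.

We need only two identities for $t$:
\begin{equation}\label{eq:t}
t^{-1}+t^{-2}+\cdots+t^{-d}=1\qquad\text{and}\qquad t=2-t^{-d}\,.
\end{equation}
The first restates the definition of $t$, and the second follows on multiplying the first by $t-1$. They show that $1<t<2$.

\subsection{Episturmian sequences}

A sequence is {\em episturmian} if the mirror image of every factor is a factor and no two distinct right special factors have the same length. It is {\em standard} if, in addition, every left special factor is a prefix.

\begin{theorem}[\cite{DJP}; see also {\cite[Section 2]{GJ}}]\label{thm:DJP}
Every episturmian sequence has the same language as some standard episturmian sequence. A sequence $\uu$ is standard episturmian if and only if there is a sequence of letters $\Delta=x_0x_1x_2\cdots$ such that all the words
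$$b_0=\varepsilon,\qquad b_{n+1}=(b_nx_n)^{(+)}\quad (n\geq0)$$
are prefixes of $\uu$.
\end{theorem}

The sequence $\Delta$ is the {\em directive sequence} of $\uu$. We keep the notation $x_n$ and $b_n$ throughout and put $\ell_n=|b_n|$. A palindromic prefix of $\uu$ longer than $b_n$ begins with $b_nx_n$, so its length is at least $\ell_{n+1}$. Hence the $b_n$ are all the palindromic prefixes of $\uu$. For $m\leq n$, the palindrome $b_m$ is a prefix of the palindrome $b_n$, and therefore also its suffix.

\begin{example}
The {\em $d$-bonacci sequence} $\uu_d$ is the standard episturmian sequence directed by $({\tt 01}\cdots({\tt d-1}))^\omega$. This agrees with its definition by morphisms in \cite{DP}, see \cite[Sections 2 and 3.2]{GJ}. For $d=3$ we have $b_1={\tt 0}$, $b_2={\tt 010}$, $b_3={\tt 0102010}$ and $b_4={\tt 01020100102010}$.
\end{example}

We include the short proof of the following classical recursion.

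\begin{lemma}[\cite{JP}]\label{lem:recursion}
Let $\uu$ be a standard episturmian sequence and let $n\geq 0$.
\begin{enumerate}
\item If $x_n$ does not occur in $x_0\cdots x_{n-1}$, then $b_{n+1}=b_nx_nb_n$, so $\ell_{n+1}=2\ell_n+1$.
\item Otherwise, let $m<n$ be the largest index with $x_m=x_n$ and write $b_n=sb_m$. Then $b_{n+1}=sb_n$, so $\ell_{n+1}=2\ell_n-\ell_m$.
\end{enumerate}
\end{lemma}

\begin{proof}
The palindromic suffixes of $b_nx_n$ other than $\varepsilon$ and $x_n$ are the words $x_nqx_n$ where $q$ is a palindrome and $x_nq$ is a suffix of $b_n$, that is, $qx_n$ is a prefix of $b_n$. This happens exactly when $q=b_k$ with $k<n$ and $x_k=x_n$. So the longest palindromic suffix of $b_nx_n$ is $x_n$ in the first case and $x_nb_mx_n$ in the second. The respective closures are $b_nx_nb_n$ and $sb_m\widetilde s=s\widetilde{b_n}=sb_n$.
\end{proof}

\section{Repetitions in the $d$-bonacci sequence}\label{sec:bonacci}

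In this section, $b_n$ and $\ell_n$ refer to $\uu_d$. We first show that these lengths grow by a factor of at least $t$ at every step.

\begin{lemma}\label{lem:fast}
In the $d$-bonacci sequence, $\ell_{n+1}\geq t\ell_n$ for all $n\geq 0$.
\end{lemma}

\begin{proof}
For $n<d$, Lemma~\ref{lem:recursion} gives $\ell_{n+1}=2\ell_n+1>t\ell_n$. Let $n\geq d$ and assume the claim for all smaller indices. Then $\ell_n\geq t^d\ell_{n-d}$, and Lemma~\ref{lem:recursion} together with \eqref{eq:t} yields
\[
\ell_{n+1}=2\ell_n-\ell_{n-d}\geq(2-t^{-d})\,\ell_n=t\ell_n\,.\qedhere
\]
\end{proof}

\begin{proposition}\label{pro:upper}
The $d$-bonacci sequence satisfies $E(\uu_d)\leq 2+\frac{1}{t-1}$.
\end{proposition}

\begin{proof}
Fix $p\geq1$. We claim that
\begin{equation}\label{eq:period}
\text{if $b_n$ has period $p$, then}\quad \ell_n\leq \frac{t}{t-1}\,p\,.
\end{equation}
This is clear if $\ell_n\leq p$. Otherwise the prefix of $b_n$ of length $\ell_n-p$ equals the suffix of that length, which is its mirror image. This prefix is thus a palindrome, so $\ell_n-p\leq\ell_{n-1}\leq\ell_n/t$ by Lemma~\ref{lem:fast}, and \eqref{eq:period} follows.

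Now let $w$ be any factor of $\uu_d$ with period $p$ and $|w|\geq p$. For large $N$, the word $b_N$ contains $w$ and, by \eqref{eq:period}, does not have period $p$. Being a suffix of every later $b_n$, it occurs infinitely often. So some occurrence of $w$ lies between two copies of $b_N$. Extend this occurrence in both directions for as long as the period $p$ persists. The extension cannot cover either copy of $b_N$, so it ends with a factor $avc$, where $a,c\in\A$, such that $v$ contains $w$ and has period $p$, while neither $av$ nor $vc$ has period $p$.

Write $v=v_0\cdots v_{k-1}$, so that $a\neq v_{p-1}$ and $c\neq v_{k-p}$. Let $b$ be the word of length $k-p$ that is both a prefix and a suffix of $v$. Its two occurrences show that
$$a\,b\,v_{k-p}\qquad\text{and}\qquad v_{p-1}\,b\,c$$
are factors of $\uu_d$. Hence $b$ is both left and right special. Then $b$ and $\widetilde b$ are both left special, so both are prefixes of $\uu_d$. Thus $b=\widetilde b$, and $b$ is one of the $b_n$. Since $b$ has period $p$, we conclude from \eqref{eq:period} that
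\[
\frac{|w|}{p}\leq\frac{|v|}{p}=1+\frac{|b|}{p}\leq 1+\frac{t}{t-1}=2+\frac1{t-1}\,.\qedhere
\]
\end{proof}

\section{Growth of palindromic prefixes}\label{sec:growth}

Let $\uu$ now be any standard episturmian sequence over $\A$. For each letter appearing in $x_0\cdots x_{n-1}$, take the position of its last occurrence in this word, and let $I_n$ be the set of these positions. Then $I_n\subseteq\{0,\dots,n-1\}$ has at most $d$ elements.

\begin{lemma}\label{lem:sum}
For all $n\geq0$, we have $\displaystyle \ell_n=\sum_{m\in I_n}(\ell_m+1)$.
\end{lemma}

\begin{proof}
Both sides vanish for $n=0$. To pass from $I_n$ to $I_{n+1}$, we insert $n$ and delete the previous position $m$ of the letter $x_n$, if there is one. The sum increases by $\ell_n-\ell_m$ if $m$ exists and by $\ell_n+1$ if it does not. By Lemma~\ref{lem:recursion}, the increase equals $\ell_{n+1}-\ell_n$ in both cases.
\end{proof}

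\begin{corollary}\label{cor:slow}
The number $\rho=\limsup\limits_{n\to\infty}\ell_n/\ell_{n+1}$ satisfies $\rho\geq 1/t$.
\end{corollary}

\begin{proof}
As the lengths increase, Lemma~\ref{lem:sum} gives
$$\ell_n\leq \ell_{n-1}+\ell_{n-2}+\cdots+\ell_{n-d}+d\qquad\text{for } n\geq d\,.$$
Divide by $\ell_n$ and let $n\to\infty$. The quotient $\ell_{n-j}/\ell_n$ is a product of $j$ consecutive ratios $\ell_i/\ell_{i+1}$, so its upper limit is at most $\rho^j$. Therefore $1\leq\rho+\rho^2+\cdots+\rho^d$, and comparison with \eqref{eq:t} gives $\rho\geq1/t$.
\end{proof}

\section{Repetition threshold of episturmian sequences}\label{sec:main}

It remains to see that slow growth of the palindromic prefixes forces large powers.

\begin{proposition}\label{pro:lower}
Every episturmian sequence $\uu$ over $\A$ satisfies $E^*(\uu)\geq 2+\frac1{t-1}$.
\end{proposition}

\begin{proof}
Both exponents depend only on the language, so we may assume that $\uu$ is standard. We may also assume $E(\uu)<\infty$, since otherwise $E^*(\uu)=\infty$.

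As $\A$ is finite, for every sufficiently large $m$ the letter $x_m$ occurs again in $\Delta$. Let $n>m$ be its next position, and write $b_{m+1}=rb_m$ and $b_n=sb_m$. Since $b_{m+1}$ is a suffix of $b_n$, the word $s$ ends with $r$. Also, $b_n$ begins with $b_{m+1}$. By Lemma~\ref{lem:recursion} we have $b_{n+1}=sb_n$, so $rb_{m+1}$ is a factor of $\uu$.

This factor ends with $b_{m+1}$ and begins with $rb_m=b_{m+1}$. It is therefore a power of $r$, with exponent
$$e_m=1+\frac{\ell_{m+1}}{|r|}=1+\frac{1}{1-\ell_m/\ell_{m+1}}\,.$$
Since $e_m\leq E(\uu)<\infty$ and $\ell_{m+1}\to\infty$, the length $|r|$ tends to infinity with $m$. Hence, by Corollary~\ref{cor:slow},
\[
E^*(\uu)\geq\limsup_{m\to\infty}e_m\geq 1+\frac{1}{1-1/t}=2+\frac1{t-1}\,.\qedhere
\]
\end{proof}

\begin{theorem}[Dvo\v r\'akov\'a and Pelantov\'a \cite{DP}]\label{thm:main}
Let $d\geq2$, let $C_d$ be the class of $d$-ary episturmian sequences, and let $t$ be the positive root of $x^d-x^{d-1}-\cdots-x-1$. Then
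$$\RT(C_d)=\RT^*(C_d)=2+\frac{1}{t-1}\,,$$
and the $d$-bonacci sequence attains both thresholds.
\end{theorem}

\begin{proof}
By Proposition~\ref{pro:lower}, every $\uu\in C_d$ satisfies $E(\uu)\geq E^*(\uu)\geq 2+\frac1{t-1}$. By Proposition~\ref{pro:upper}, both inequalities are equalities for $\uu=\uu_d$.
\end{proof}

\section{Comments}\label{sec:comments}

Lemma~\ref{lem:sum} has a counting interpretation. For $m\in I_n$, the scattered subwords of $x_0\cdots x_{n-1}$ ending with the letter $x_m$ are the words $yx_m$, where $y$ is a possibly empty scattered subword of $x_0\cdots x_{m-1}$. By induction, $\ell_n$ is thus the number of distinct non-empty scattered subwords of $x_0\cdots x_{n-1}$. Flaxman, Harrow and Sorkin \cite{FHS} showed that this number is largest for the word that runs cyclically through the alphabet, see also Chase \cite{Chase}. Their result is the counterpart of the maximization of matrix products in \cite[Section 5]{DP}. Our proof needs neither result.

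It is asked in \cite{DP} which sequences attain the threshold when $d\geq3$. The argument above gives a necessary condition. Let $\uu$ be standard with $E^*(\uu)=2+\frac1{t-1}$. The proof of Proposition~\ref{pro:lower} then forces $\rho=1/t$. If $I_n\neq\{n-d,\dots,n-1\}$ for infinitely many $n$, then Lemma~\ref{lem:sum} gives
$$\ell_n\leq\ell_{n-1}+\cdots+\ell_{n-d+1}+\ell_{n-d-1}+d$$
for infinitely many $n$. As in Corollary~\ref{cor:slow}, we get $1\leq t^{-1}+\cdots+t^{-(d-1)}+t^{-(d+1)}$, contrary to \eqref{eq:t}. So from some point on, any $d$ consecutive letters of $\Delta$ are distinct. In other words, the directive sequence eventually repeats one permutation of the alphabet.

\end{document}
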